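\documentclass[amsmath,amssymb,prd]{revtex4}

\begin{document}
\title{Spontaneous scalarization of Reissner-Nordstr\"om black holes:
Convergent formulas for the entire existence line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Reissner-Nordstr\"om black hole supports static clouds of a massless
scalar field coupled to the Maxwell invariant when the coupling constant
$\alpha$ and the charge-to-mass ratio $\bar Q$ satisfy a resonance condition.
This condition has been solved numerically, by a WKB approximation that fails
near extremality, and by a separate near-extremal approximation. Here we
solve it exactly for all spherically symmetric clouds. We give an explicit
series for the resonant spectrum $\alpha_n(\bar Q)$ and prove that it
converges geometrically, uniformly in $0<\bar Q<1$ and in the node number $n$.
We also give the existence line $\bar Q_{\min}(\alpha)$ through a power series
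whose coefficients are rational in $\alpha$, and prove that it converges for
every $\alpha>1/4$. Both series have explicit remainder bounds. A one-line
formula for the existence line is shown to have a relative error below
$0.27\%$ at every coupling. For clouds with angular index $l>0$ we prove
two-sided bounds, which show that the WKB quantum number $n+3/4$ must be
replaced by $n+l/2+3/4$.
\end{abstract}
\maketitle

\section{Introduction}

The classical no-hair theorems exclude static, minimally coupled scalar hair
on asymptotically flat charged black holes \cite{Bek}. A coupling
$f(\phi)F_{\mu\nu}F^{\mu\nu}$ evades them. It was found in \cite{Her,Fer}
that a sufficiently charged Reissner-Nordstr\"om black hole is then unstable
and develops scalar hair (see also \cite{MZ}).

The hairy solutions branch off where the linearized scalar equation has a
static, regular, decaying solution, called a cloud. For given $\bar Q=Q/M$,
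spherical clouds occur at a discrete set of couplings $\alpha_n(\bar Q)$,
where $n=0,1,2,\dots$ counts the nodes. We write $\bar Q_n(\alpha)$ for the
inverse functions. The curve $\bar Q_{\min}(\alpha)=\bar Q_0(\alpha)$, on
which scalarization sets in, is the {\it existence line}. These curves are
zeros of a Legendre function \cite{Her,Fer}, and current work still obtains
them numerically \cite{Fu}.

The closest analytical work is that of Hod \cite{Hod1}. In the notation
\begin{equation}\label{Lb}
L=\frac12\ln\frac{1+\bar Q}{1-\bar Q}\ ,\qquad
\beta_n=\Big(n+\frac34\Big)\pi\ ,
\end{equation}
he obtained the approximations
\begin{equation}\label{Hod}
\alpha_n\simeq\frac{\beta_n^2}{L^2}\quad\text{(WKB)}\ ,\qquad
\alpha_n\simeq\frac14+\Big[\frac{2\pi(n+1)}{\ln[32/(1-\bar Q)]}\Big]^2
\quad\text{(near-extremal)}\ .
\end{equation}
He later treated non-spherical near-extremal clouds \cite{Hod2}. Neither
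formula in (\ref{Hod}) has an error bound. According to the tables of
\cite{Hod1}, the first underestimates $\alpha_0$ by $4$--$10\%$ for
$0.2\le\bar Q\le0.8$, and the second is still $6\%$ too low at
$1-\bar Q=10^{-4}$. The first also tends to $0$, rather than $1/4$, at
extremality.

There is related work in spectral geometry because, as we shall see,
$\alpha_0$ is the lowest Dirichlet eigenvalue of a disk of radius $L$ in the
hyperbolic plane. Bounds and asymptotic expansions of this eigenvalue are
known for large \cite{Gage,Savo,Kri} and for small \cite{BF} radii. To our
knowledge, none of these works gives an expansion proved to converge for all
radii.

The purpose of this paper is to replace (\ref{Hod}) by exact formulas that
hold over the whole parameter range. The main results are the resonant
spectrum (\ref{spec}), the existence line (\ref{line}), and the compact
formula (\ref{compact}). We use a modulus and a phase function, as in the
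theory of Bessel zeros \cite{Heth,Nem}, together with Lagrange's inversion
theorem. Two positivity properties of the phase allow us to prove that the
inverted series converge at every physical value of the parameters.

\section{Description of the system}

The theory has the action \cite{Her,Fer} (with $G=c=1$)
\begin{equation}
S=\int d^4x\sqrt{-g}\,\big[R-2\nabla_\mu\phi\nabla^\mu\phi
-f(\phi)F_{\mu\nu}F^{\mu\nu}\big]\ ,\qquad f=1+\alpha\phi^2+O(\phi^4)\ .
\end{equation}
With this sign of $\alpha$, the radial potential agrees with that of
\cite{Hod1}. The background is the electrically charged black hole
\begin{equation}
ds^2=-h\,dt^2+h^{-1}dr^2+r^2d\Omega^2\ ,\qquad
h=1-\frac{2M}{r}+\frac{Q^2}{r^2}\ ,\qquad 0<Q<M\ .
\end{equation}
A static linearized field $\phi=\chi(r)Y_{lm}$ obeys
\begin{equation}\label{rad}
\frac{d}{dr}\Big(r^2h\frac{d\chi}{dr}\Big)
+\Big[\frac{\alpha Q^2}{r^2}-l(l+1)\Big]\chi=0\ .
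\end{equation}
A cloud is a nonzero solution that is bounded at the outer horizon and
vanishes at infinity.

By (\ref{Lb}), $\bar Q=\tanh L$. Define a coordinate $\rho$ by
\begin{equation}\label{rho}
\frac rQ=\frac{\sinh L}{\cosh L-\cosh\rho}
=\frac12\Big[\coth\frac{L-\rho}{2}+\coth\frac{L+\rho}{2}\Big]\ .
\end{equation}
The horizon is at $\rho=0$ and spatial infinity is at $\rho=L$. One has
$h=\sinh^2\rho/\sinh^2L$ and $d\rho=Q\,dr/(r^2\sqrt h)$. The function
$u=\sqrt{\sinh\rho}\,\chi$ therefore satisfies
\begin{equation}\label{schr}
-u''+\Big[\frac14-\frac{1}{4\sinh^2\rho}+l(l+1)\frac{r^2}{Q^2}\Big]u
=\alpha u\ ,
\end{equation}
with $u\sim\rho^{1/2}$ at $\rho=0$ and $u\sim(L-\rho)^{l+1}$ at $\rho=L$.
For $l=0$ this is the radial Dirichlet problem on a hyperbolic disk.

Every eigenvalue exceeds $1/4$, by Eq.~(\ref{lower}) below, whose proof does
not use the intervening sections. We may therefore set
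\begin{equation}\label{ta}
\tau=\sqrt{\alpha-\tfrac14}>0\ ,\qquad
a=\frac{1}{8(1+\tau^2)}=\frac{1}{8\alpha+6}\ .
\end{equation}

\section{The resonance condition for spherically symmetric clouds}

\subsection{Modulus and phase}

For $l=0$, Eq.~(\ref{schr}) becomes
\begin{equation}\label{ode}
u''+q\,u=0\ ,\qquad q=\tau^2+\frac{1}{4\sinh^2\rho}\ .
\end{equation}
It does not contain $L$, so we consider it for all $\rho>0$. Put
$w=e^{-2\rho}$ and $v=w/(1-w)$. The substitution $u=e^{i\tau\rho}y(v)$ gives
\[
v(1+v)y_{vv}+(1-i\tau+2v)y_v+\tfrac14y=0\ ,
\]
which is solved by ${}_2F_1(\frac12,\frac12;1-i\tau;-v)$. After Pfaff's
transformation \cite{AS}, this solution reads
\begin{equation}
u_+=e^{i\tau\rho}\sqrt{1-w}\,F_\tau(w)\ ,\qquad
F_\tau(w)={}_2F_1\big(\tfrac12,\tfrac12-i\tau;1-i\tau;w\big)\ .
\end{equation}
Euler's integral and the generating function of the Legendre polynomials give
\begin{equation}\label{I}
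I(\tau,\rho)\equiv
\frac{\sqrt\pi\,\Gamma(\frac12-i\tau)}{\Gamma(1-i\tau)}F_\tau(w)
=\int_0^1\frac{\xi^{-1/2-i\tau}\,d\xi}{\sqrt{(1-\xi)(1-w\xi)}}
=\sum_{j=0}^\infty\frac{e^{-j\rho}P_j(\cosh\rho)}{j+\frac12-i\tau}\ .
\end{equation}
The numerators are the Taylor coefficients of $[(1-\xi)(1-w\xi)]^{-1/2}$.
They are positive and $O(j^{-1/2})$. The sum thus converges absolutely, and
each term lies in the open first quadrant. Hence
$D(\tau,\rho)\equiv\arg I(\tau,\rho)$ lies in $(0,\pi/2)$.

We split this phase as
\begin{equation}\label{split}
D=\delta(\tau)-\tau g(\rho)\ ,\qquad
g(\rho)=-\frac1\tau\arg F_\tau(e^{-2\rho})\ ,\qquad g(\infty)=0\ ,
\end{equation}
where, by the Weierstrass product for the Gamma function,
\begin{equation}\label{delta}
\delta(\tau)=\arg\frac{\Gamma(1+i\tau)}{\Gamma(\frac12+i\tau)}
=\sum_{k=1}^\infty(-1)^{k+1}\arctan\frac{2\tau}{k}\ .
\end{equation}
The sequence $t_k=\arctan(2\tau/k)$, with $t_0=\pi/2$, is strictly decreasing
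and strictly convex. Thus $\delta>0$ and
$t_0-2\delta=\sum_{j\ge0}(t_{2j}-2t_{2j+1}+t_{2j+2})>0$, so that
\begin{equation}\label{db}
0<\delta<\pi/4\ .
\end{equation}

The horizon-regular solution is $\chi=P_{-1/2+i\tau}(\cosh\rho)$ \cite{Her}.
At large $\rho$ it behaves as $2\,{\rm Re}[C e^{(i\tau-1/2)\rho}]$ with
$C=\Gamma(i\tau)/[\sqrt\pi\,\Gamma(\frac12+i\tau)]$ \cite{AS}, and
$\arg C=\delta-\pi/2$. The corresponding solution of (\ref{ode}) is therefore
\begin{equation}
u=\sqrt2\,{\rm Re}(Cu_+)=|C|\sqrt{2m}\,\sin\theta\ ,\qquad
m=|u_+|^2\ ,\qquad\theta=\tau\rho+D(\tau,\rho)\ .
\end{equation}
The Wronskian ${\rm Im}(\bar u_+u_+')=\tau$ gives
\begin{equation}\label{wr}
\theta'=\tau/m>0\ ,\qquad g'=1-1/m\ .
\end{equation}
Thus $\theta$ increases from a limit in $[0,\pi/2]$ to infinity, and the
zeros of $u$ are at $\theta=\pi,2\pi,\dots$. A cloud with $n$ nodes exists
if and only if
\begin{equation}\label{res}
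\tau L+D(\tau,L)=(n+1)\pi\ .
\end{equation}

\subsection{A positive representation of the phase}

We now prove that there is a positive measure $\nu$ on $[0,1]$ such that
\begin{equation}\label{rep}
g(\rho)=\int_\rho^\infty d\rho'\int\frac{d\nu(s)}{\sinh^2\rho'+s}\ ,\qquad
\int d\nu=a\ ,\qquad\int s\,d\nu=\mu_2-a^2\ ,
\end{equation}
where $\mu_2=27/[128(1+\tau^2)(4+\tau^2)]$. The formulas for $m$ used on the
way are of the classical Clausen and Nicholson types; see \cite{Har,Dur} for
related results. We derive them in the form needed here.

Since $m$ is a product of two solutions of (\ref{ode}), it satisfies
$m'''+4qm'+2q'm=0$. Let $X=1/\sinh^2\rho=4w/(1-w)^2$. Near $X=0$, $m$ is a
power series in $X$ with constant term $1$. The third-order operator maps
$X^k$ to
\[
-8\coth\rho\,\big[k(k^2+\tau^2)X^k+(k+\tfrac12)^3X^{k+1}\big]\ .
\]
It follows that
\begin{equation}\label{mu}
m=\sum_{k=0}^\infty\mu_k(-X)^k\ ,\qquad
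\mu_k=\frac{(\frac12)_k}{k!}\cdot
\frac{(\frac12)_k^2}{\prod_{j=1}^k(j^2+\tau^2)}\ .
\end{equation}
In particular $\mu_1=a$, and $\mu_2$ has the value stated above.

Each of the two factors of $\mu_k$ is the $k$th moment of a probability
measure on $[0,1]$. For the first factor the density is
$1/[\pi\sqrt{s(1-s)}]$. For the second, termwise integration and Gauss's
summation formula give
\[
\int_0^1s^{k-1/2}\,{}_2F_1\big(\tfrac12+i\tau,\tfrac12-i\tau;1;1-s\big)ds
=\frac{{}_2F_1(\frac12+i\tau,\frac12-i\tau;k+\frac32;1)}{k+\frac12}
=\frac{\Gamma(k+\frac12)^2}{|\Gamma(k+1+i\tau)|^2}\ .
\]
The hypergeometric series under the integral has positive terms, and dividing
by the value at $k=0$ gives the second factor. Let $\mu$ be the distribution
of the product of two independent variables with these two distributions.
Its moments are $\mu_k$. Therefore
\begin{equation}
m=\int\frac{d\mu(s)}{1+Xs}\ ,
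\end{equation}
first for small $X$, and then for all $X>0$ by analyticity.

Next we use a standard fact \cite{Akh}. If $\mu$ is a probability measure on
$[0,1]$ with mean $a$, and $G(z)=\int d\mu(s)/(z-s)$, then
\[
\frac1{G(z)}=z-a-\int\frac{d\sigma(s)}{z-s}
\]
for some finite positive measure $\sigma$ on $[0,1]$. Since $G(z)<0$ for
$z<0$, the limit $z\to0^-$ gives $\int d\sigma/s\le a$. Define $\nu$ as
$d\sigma/s$ plus a point mass $a-\int d\sigma/s$ at $s=0$. At $z=-1/X$ we
have $m=zG(z)$, and so
\[
\frac1m-1=aX-X^2\int\frac{d\sigma(s)}{1+Xs}
=\int\frac{X\,d\nu(s)}{1+Xs}\ .
\]
Integrating (\ref{wr}) gives the representation (\ref{rep}). Comparing the
coefficients of $X$ and $X^2$ with (\ref{mu}) gives its two moments.

We shall use two consequences. First, $g>0$, so (\ref{split}) and (\ref{db})
give $0<D<\pi/4$. Second,
$(\sinh^2\rho+s)^{-1}=4\sum_{k\ge1}U_{k-1}(1-2s)w^k$, where the Chebyshev
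polynomials obey $|U_{k-1}|\le k$ on $[-1,1]$. Hence $g$ is holomorphic for
${\rm Re}\,\rho>0$, with
\begin{equation}\label{gk}
g=\sum_{k=1}^\infty g_kw^k\ ,\qquad|g_k|\le2a\ ,\qquad
|g(\rho)|\le\frac{2a}{e^{2{\rm Re}\,\rho}-1}\le\frac{a}{{\rm Re}\,\rho}\ .
\end{equation}
By (\ref{wr}) and (\ref{mu}), each $g_k$ is a polynomial in
$\mu_1,\dots,\mu_k$, and is therefore rational in $\alpha$. The first two are
$g_1=2a$ and $g_2=2a-4(\mu_2-a^2)$.

\section{The resonant spectrum: An exact analysis}

In this section we fix $\bar Q$ and solve (\ref{res}) for $\alpha$. We use
Lagrange's theorem \cite{WW} in the following form. Let $E$ be holomorphic on
the disk $|x-b|\le R$, with $|E|\le\kappa R$ on its boundary for some
$\kappa<1$. Then $x=b+E(x)$ has exactly one root in the disk, namely
\begin{equation}\label{lag}
x=b+\sum_{k=1}^\infty\frac1{k!}\frac{d^{k-1}}{db^{k-1}}E(b)^k\ .
\end{equation}
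By Cauchy's estimate, the $k$th term has modulus at most $R\kappa^k/k$.

With $x=\tau L$, the resonance condition becomes
\begin{equation}\label{E}
x=\beta_n+E(x)\ ,\qquad
E(x)=\frac\pi4-\frac{\ln I(x/L,L)-\ln I(-x/L,L)}{2i}\ .
\end{equation}
We continue $E$ to ${\rm Re}\,x>0$ by means of the sum in (\ref{I}). Let
$\varphi=\arg\tau\in(-\pi/2,\pi/2)$. Every term of $I(\tau,L)$ has its
argument in $(0,\pi/2-\varphi)$, and every term of $I(-\tau,L)$ has its
argument in $(-\pi/2-\varphi,0)$. Both sectors are convex, so each sum is
nonzero and lies in the same sector as its terms. With principal logarithms,
$E$ is thus holomorphic in the right half-plane and
\begin{equation}
|{\rm Re}\,E|<\pi/4\ .
\end{equation}
It follows that $\tan E$ maps the half-plane into the unit disk. The
Schwarz-Pick lemma then gives
\begin{equation}\label{SP}
|E'(x)|\le\frac{\cos(2\,{\rm Re}\,E)}{2\,{\rm Re}\,x}
\le\frac1{2\,{\rm Re}\,x}\ .
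\end{equation}
Neither bound depends on the charge.

Take $b=\beta_n$ and $R=3\beta_n/4$. Since $E(\beta_n)$ is real, integrating
(\ref{SP}) along a radius gives
\[
|{\rm Im}\,E|\le\int_0^R\frac{ds}{2(\beta_n-s)}=\ln2
\]
on the disk. Thus $|E|\le(\pi^2/16+\ln^22)^{1/2}<1.05$, and Lagrange's theorem
applies with $\kappa_n=1.4/\beta_n<0.6$. The physical root lies in the disk,
because it satisfies $|x-\beta_n|<\pi/4$. We obtain the exact spectrum
\begin{equation}\label{spec}
\boxed{\ \alpha_n(\bar Q)=\frac14+\frac1{L^2}\Bigg[\beta_n+
\sum_{k=1}^\infty\frac1{k!}\,
\frac{d^{k-1}E(x)^k}{dx^{k-1}}\bigg|_{x=\beta_n}\Bigg]^2\ }
\end{equation}
for all $0<\bar Q<1$ and $n\ge0$. Truncating the sum after $N$ terms changes
the bracket by at most
\begin{equation}
\frac{1.05\,\kappa_n^N}{(N+1)(1-\kappa_n)}\ .
\end{equation}

The bracket can also be evaluated without derivatives. For $x>0$ we have
$0<E<\pi/4$, so the iteration $x_{N+1}=\beta_n+E(x_N)$, $x_0=\beta_n$, stays
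in $[\beta_n,\beta_n+\pi/4]$. By (\ref{SP}), its error after $N$ steps is at
most $(\pi/4)(2\beta_n)^{-N}$.

The WKB formula in (\ref{Hod}) is obtained from (\ref{spec}) by dropping the
constant $1/4$ and the sum. Both are positive, so the WKB value is a strict
lower bound for every $\bar Q$ and $n$. This explains why all the ratios in
Table I of \cite{Hod1} are smaller than one.

\section{The existence line: Analytic treatment for all couplings}

We now fix $\alpha>1/4$ and solve for the charge. By (\ref{split}), the
resonance condition is
\begin{equation}\label{fix}
L=\Lambda_n+g(L)\ ,\qquad
\Lambda_n\equiv\frac1\tau\Big[(n+1)\pi
-\arg\frac{\Gamma(1+i\tau)}{\Gamma(\frac12+i\tau)}\Big]\ .
\end{equation}
Equations (\ref{ta}) and (\ref{db}) give
\begin{equation}\label{Lam}
\Lambda_n>\beta_n/\tau>\beta_n\sqrt{8a}>6\sqrt a\ .
\end{equation}

\subsection{A convergent series with rational coefficients}

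The function $L-g(L)$ is real-analytic, has derivative $1/m>0$, and takes
every positive value. Hence $L=\Lambda+g(L)$ has a unique solution
$L(\Lambda)$, which is real-analytic for $\Lambda>0$.

In terms of $w=e^{-2L}$ and $p=e^{-2\Lambda}$, the equation is $w=pe^{-2g}$.
For small $p$, Lagrange inversion gives $L-\Lambda=\sum_{k\ge1}c_kp^k$, with
\begin{equation}\label{ck}
c_k=\frac1k[w^{k-1}]\Big(\frac{dg}{dw}e^{-2kg}\Big)
=-\frac1{2k}[w^k]\,e^{-2kg}
=-\frac1{2k}[w^k]\Big(\frac{F_\tau(w)}{F_{-\tau}(w)}\Big)^{k/(i\tau)}\ .
\end{equation}
Here $[w^k]$ denotes the Taylor coefficient of $w^k$. The $c_k$ are rational
in $\alpha$ and independent of $n$. From $c_1=g_1$ and $c_2=g_2-2g_1^2$,
\begin{equation}
c_1=\frac1{4\alpha+3}\ ,\qquad
c_2=\frac{32\alpha^2+28\alpha-21}{2(4\alpha+3)^2(4\alpha+15)}\ .
\end{equation}

It remains to show that the series is valid at $\Lambda=\Lambda_n$. By
(\ref{gk}), the Taylor coefficients of $e^{-2kg}$ are bounded in modulus by
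those of $\exp[4akw/(1-w)]$. Therefore
\begin{equation}
|c_k|\le\frac1{2k}\sum_{j=1}^k\binom{k-1}{j-1}\frac{(4ak)^j}{j!}
\le2a\sum_{j=0}^\infty\frac{(2k\sqrt a)^{2j}}{j!\,(j+1)!}
\le2a\,e^{4k\sqrt a}\ .
\end{equation}
The series thus defines an analytic function for $\Lambda>2\sqrt a$. It equals
$L(\Lambda)-\Lambda$ for large $\Lambda$, and hence on this whole interval.
By (\ref{Lam}), the interval contains every $\Lambda_n$. We have proved that
\begin{equation}\label{line}
\boxed{\ \bar Q_n(\alpha)=\tanh\Big[\Lambda_n+
\sum_{k=1}^\infty c_k(\alpha)\,e^{-2k\Lambda_n}\Big]\ }
\end{equation}
for all $\alpha>1/4$ and $n\ge0$. The existence line is the case $n=0$. The
remainder of the sum after $N$ terms is at most
\begin{equation}
\frac{2a\,z^{N+1}}{1-z}\ ,\qquad
z=e^{4\sqrt a-2\Lambda_n}<e^{-4\Lambda_n/3}<1\ .
\end{equation}

Both approximations (\ref{Hod}) are limits of the leading term
$\tanh\Lambda_n$. For large $\tau$, $\delta\to\pi/4$, which gives the WKB
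formula. For small $\tau$, $\delta=2\tau\ln2+O(\tau^3)$, which gives the
near-extremal formula $1-\bar Q_n\simeq32e^{-2\pi(n+1)/\tau}$.

At large coupling $z$ approaches $1$. A rate independent of the coupling is
obtained by applying (\ref{lag}) directly to (\ref{fix}), with $b=\Lambda_n$
and $R=\Lambda_n/2$. By (\ref{gk}) and (\ref{Lam}), we may take
$\kappa=4a/\Lambda_n^2<1/(2\beta_n^2)<1/11$. The physical root lies in the
disk, since $0<L-\Lambda_n<a/\Lambda_n$. Hence
\begin{equation}\label{line2}
\bar Q_n(\alpha)=\tanh\Bigg[\Lambda_n+\sum_{k=1}^\infty\frac1{k!}\,
\frac{d^{k-1}g(\rho)^k}{d\rho^{k-1}}\bigg|_{\rho=\Lambda_n}\Bigg]\ .
\end{equation}
After $N$ terms, the relative error of this bracket is less than
$11^{-N}/[20(N+1)]$, for all $\alpha$ and $n$.

\subsection{A compact formula with a uniform error bound}

Let $\hat g(\rho)=a(\coth\rho-1)=a\int_\rho^\infty d\rho'/\sinh^2\rho'$.
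The representation (\ref{rep}) gives
\[
0\le\hat g(\rho)-g(\rho)
=\int_\rho^\infty d\rho'\int
\frac{s\,d\nu(s)}{\sinh^2\rho'\,(\sinh^2\rho'+s)}
\le\frac{\mu_2-a^2}{3\rho^3}\ .
\]
At the root of (\ref{fix}) we have $0<L-\Lambda_n<a/\Lambda_n$. Since
$|\hat g'|\le a/\rho^2$, this implies
$0<\hat g(\Lambda_n)-\hat g(L)<a^2/\Lambda_n^3$. Adding the two estimates,
the quantity $e_n=\hat g(\Lambda_n)-g(L)$ satisfies
\[
0<e_n<\frac{2a^2+\mu_2}{3\Lambda_n^3}<\frac{31}{384\,\tau^4\Lambda_n^3}\ .
\]
Using $\tau\Lambda_n>\beta_n$, we conclude that
\begin{equation}\label{compact}
\boxed{\ \bar Q_n(\alpha)=\tanh\Big[\Lambda_n+
\frac{\coth\Lambda_n-1}{8\alpha+6}-e_n\Big]\ ,\qquad
0<\frac{e_n}{\Lambda_n}<\frac{31}{384\,\beta_n^4}\ }
\end{equation}

Because $(\tanh L)/L$ is decreasing, omitting $e_n$ overestimates $\bar Q_n$
by a relative amount smaller than $31/(384\beta_n^4)$. For every $\alpha>1/4$,
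this is less than $2.7\times10^{-3}$ on the existence line and less than
$10^{-4}$ for $n\ge1$.

As $\alpha\to\infty$, Eq.~(\ref{ode}) reduces to Bessel's equation and $\tau L$
tends to the Bessel zero $j_{0,n+1}$. Equation (\ref{compact}) then reproduces
the known bounds
$0\le\beta_n+1/(8\beta_n)-j_{0,n+1}\le31/(384\beta_n^3)$ \cite{Heth,Nem}.

\section{Non-spherical scalar clouds: Two-sided bounds}

The WKB spectrum in (\ref{Hod}) does not depend on $l$. We now bound the
eigenvalues $\alpha_{nl}$ of (\ref{schr}) for every $l\ge0$. The boundary
conditions select the principal solution at each end, so the operator is the
Friedrichs extension from $C_0^\infty(0,L)$. By the min-max principle, an
inequality between two potentials implies the same inequality between their
$n$th eigenvalues.

Put $K=\pi/(2L)$. We compare with the P\"oschl-Teller potential \cite{PT}
\[
-\frac{K^2}{4\sin^2K\rho}+\frac{\lambda(\lambda+1)K^2}{\cos^2K\rho}\ ,
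\qquad\lambda\ge0\ .
\]
Its eigenfunctions are
$(\sin K\rho)^{1/2}(\cos K\rho)^{\lambda+1}P_n^{(0,\lambda+1/2)}(\cos2K\rho)$,
and its eigenvalues are $K^2(2n+\lambda+\frac32)^2$.

For the horizon term, the elementary inequalities
$\rho^{-2}-\frac13\le\sinh^{-2}\rho\le\rho^{-2}$ and
$\rho^{-2}\le K^2/\sin^2K\rho\le\rho^{-2}+K^2$ give
\begin{equation}\label{h1}
0\le\frac{K^2}{4\sin^2K\rho}-\frac1{4\sinh^2\rho}
\le\frac1{12}+\frac{K^2}4\ .
\end{equation}
For the centrifugal term, use the partial-fraction expansion
\[
\frac K{\cos K\rho}=\sum_{j=0}^\infty(-1)^jT_j\ ,\qquad
T_j=\frac1{(2j+1)L-\rho}+\frac1{(2j+1)L+\rho}\ .
\]
The $T_j$ decrease with $j$, so the sum lies between $T_0-T_1$ and $T_0$.
Moreover, $T_1\le3/(4L)$. From (\ref{rho}) and $1/y<\coth y<1+1/y$ we also
have $T_0<r/Q<T_0+1$. Thus
\begin{equation}\label{h2}
\frac K{\cos K\rho}\le\frac rQ\le\frac K{\cos K\rho}+B\ ,\qquad
B=1+\frac3{4L}\ .
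\end{equation}

The left inequalities in (\ref{h1}) and (\ref{h2}), with $\lambda=l$, yield
\begin{equation}\label{lower}
\alpha_{nl}\ge\frac14+\frac{\pi^2}{L^2}\Big(n+\frac l2+\frac34\Big)^2\ .
\end{equation}
For an upper bound, square the right inequality in (\ref{h2}). For any
$\epsilon>0$, the cross term obeys
\[
\frac{2l(l+1)BK}{\cos K\rho}\le
\frac{(2l+1)\epsilon K^2}{\cos^2K\rho}
+\frac{l^2(l+1)^2B^2}{(2l+1)\epsilon}\ .
\]
Since $l(l+1)+(2l+1)\epsilon\le(l+\epsilon)(l+\epsilon+1)$, comparison with
$\lambda=l+\epsilon$ gives
\begin{equation}\label{upper}
\alpha_{nl}\le\frac{\pi^2}{L^2}\Big(n+\frac{l+\epsilon}2+\frac34\Big)^2
+\frac13+\frac{K^2}4+l(l+1)B^2\Big[1+\frac{l(l+1)}{(2l+1)\epsilon}\Big]\ .
\end{equation}
Choosing $\epsilon=n^{-1/2}$, we find that, at fixed $l$ and $\bar Q$,
\begin{equation}\label{shift}
\frac L\pi\sqrt{\alpha_{nl}}=n+\frac l2+\frac34+O(n^{-1/2})\ .
\end{equation}
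The $l$-independent WKB formula is therefore displaced by $l/2$ level
spacings at large $n$.

\section{Comparison with published numerical results}

The derivations above use no numerical input. As an illustration, Table
\ref{T} compares them with the critical couplings computed in \cite{Fu}. Its
last two rows are hand evaluations of the closed formulas; no new numerical
solutions were computed.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$\alpha$, from \cite{Fu} & 60.69877 & 19.49855 & 8.01897 & 2.99454 & 1.14057\\
\hline
$\bar Q_{\min}$, from \cite{Fu} & 0.3 & 0.5 & 0.7 & 0.9 & 0.99\\
\hline
WKB formula (\ref{Hod}) & 0.2935 & 0.4881 & 0.6816 & 0.8768 & 0.9760\\
\hline
Eq.~(\ref{compact}) without $e_0$ & 0.3004 & 0.5004 & 0.7002 & 0.9000 & 0.9900\\
\hline
\end{tabular}
\caption{Published points on the existence line, and the values of
$\bar Q_{\min}$ given by the two closed formulas at the same couplings.}
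\label{T}
\end{table}

Closer to extremality, Table II of \cite{Hod1} lists $\alpha_0=0.530$ at
$1-\bar Q=10^{-4}$. At this coupling $\Lambda_0\simeq4.95$, and
(\ref{compact}) gives $1-\bar Q\simeq1.0\times10^{-4}$. The WKB and
near-extremal formulas (\ref{Hod}) give $3.1\times10^{-3}$ and
$2.2\times10^{-4}$, respectively.

For $n=0$, the bounds of Borisov and Freitas \cite{BF} translate into
\[
\frac{j_{0,1}^2}{L^2}+\frac14\Big(1+\frac1{L^2}-\frac1{\sinh^2L}\Big)
\le\alpha_0\le\frac{j_{0,1}^2}{L^2}+\frac13\ .
\]
At moderate charges these are tighter than (\ref{compact}). However, neither
reproduces the extremal behavior $\alpha_0-\frac14\sim\pi^2/L^2$. The series
(\ref{spec}), (\ref{line}) and (\ref{line2}) reach any prescribed accuracy
at every charge and for every $n$.

\section{Summary}

We have solved the resonance condition for spherically symmetric scalar
clouds on Reissner-Nordstr\"om black holes over its whole parameter range.
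The spectrum is given by (\ref{spec}), and its inverse by (\ref{line}) or
(\ref{line2}). All three series converge, with explicit remainder bounds. The
WKB and near-extremal formulas of \cite{Hod1} are the two limits of the
leading term of (\ref{line}).

For non-spherical clouds we have obtained the bounds (\ref{lower}) and
(\ref{upper}) and the corrected quantum number (\ref{shift}), but not an exact
solution. The upper edges of the scalarization bands depend on the nonlinear
theory and were not considered.

For practical use, the existence line is
\begin{equation}
\bar Q_{\min}(\alpha)\simeq
\tanh\Big[\Lambda_0+\frac{\coth\Lambda_0-1}{8\alpha+6}\Big]\ ,\qquad
\Lambda_0=\frac1\tau\Big[\pi-\arg
\frac{\Gamma(1+i\tau)}{\Gamma(\frac12+i\tau)}\Big]\ ,\qquad
\tau=\sqrt{\alpha-\tfrac14}\ .
\end{equation}
For every $\alpha>1/4$, this expression exceeds the exact value by less than
$0.27\%$.

\end{document}
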